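\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\ee{\mathbf e}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Wilf's conjecture in multiplicity at most 18]{Wilf's conjecture in multiplicity at most 18, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruns, Garc\'ia-S\'anchez, O'Neill and Wilburne that numerical semigroups of multiplicity $m \le 18$ satisfy Wilf's conjecture. The proof is an elementary count on a staircase of $m$ lattice points. It uses no computer and no previously known case of the conjecture, and it applies to real points of the Kunz polyhedron as well as to integer points.
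\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $\ZZ_{\ge 0}$ stands for $\{0,1,2,\ldots\}$.

An additive submonoid $S$ of $\ZZ_{\ge 0}$ that omits only finitely many non-negative integers is called a \emph{numerical semigroup}. A question raised by Wilf in 1978~\cite{wilf} compares three of its invariants:
\begin{itemize}
\item
the \emph{conductor} $\operatorname c(S)$, the least integer from which onward all integers lie in $S$;
\item
the cardinality $\operatorname n(S)$ of $S \cap [0, \operatorname c(S))$; and
\item
the \emph{embedding dimension} $\operatorname e(S)$, the number of minimal generators of $S$.
\end{itemize}

\begin{conj}[Wilf]\label{conj:wilf}
The inequality $\operatorname c(S) \le \operatorname e(S)\operatorname n(S)$ holds for all numerical semigroups~$S$.
\end{conj}

The least positive element of $S$ is its \emph{multiplicity} $\operatorname m(S)$. Bruns, Garc\'ia-S\'anchez, O'Neill and Wilburne \cite[Theorem~4.3]{bgow} established the conjecture for $\operatorname m(S) \le 18$. They listed the faces of the Kunz polyhedron by computer and showed that certain linear systems attached to the faces are infeasible. For multiplicity $18$, this involved about $4.7$ billion orbits of faces and $29$ days of computation.

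The purpose of this paper is to prove their theorem by hand (Theorem~\ref{t:main}). Our tool is Zhai's staircase~\cite{zhai}, a set of $\operatorname m(S)$ lattice points recording one factorization of the least element of $S$ in each class modulo $\operatorname m(S)$. The argument has two steps.
\begin{itemize}
\item
We attach to the staircase an integer $N$, a weighted count of its non-maximal boundary points. We show that Wilf's inequality follows from a single inequality between $N$, the multiplicity, and the dimension $d$ and top degree $k$ of the staircase (Section~\ref{sec:staircase}). This step is valid in every multiplicity.
\item
We bound $N$ from below, one degree at a time (Section~\ref{sec:bounds}). In multiplicity at most $18$ this gives $N \ge (d-1)(k-1)$, apart from three cases in which the bound drops by $1$ or $2$. Each of these bounds suffices (Section~\ref{sec:verify}).
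\end{itemize}

Parts of the theorem already had proofs without a computer. The conjecture was proved for $\operatorname e(S) \le 3$ in~\cite{fgh} and for $2\operatorname e(S) \ge \operatorname m(S)$ in~\cite{samm}. Eliahou~\cite{eliahou-graph} extended the latter range to $3\operatorname e(S) \ge \operatorname m(S)$, and a recent preprint of Svoray~\cite{svoray} treats semigroups with at most four minimal generators below the conductor. Together these results still leave semigroups with $\operatorname e(S) = 5$ and $16 \le \operatorname m(S) \le 18$, for which we know of no earlier proof by hand. Kliem and Stump~\cite{ks} have carried the computation on to multiplicity $19$, a case we do not treat. The works closest to ours in method are \cite{zhai} and~\cite{svoray}. Remarks~\ref{r:credit1} and~\ref{r:credit2} identify the ingredients that come from these and other sources, and we include proofs of all of them.

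\section{Kunz coordinates and Wilf's inequality}
\label{sec:kunz}

In this section, we recall how Wilf's inequality is expressed on the Kunz polyhedron, following~\cite{bgow}. More background can be found in the survey~\cite{survey}.

Fix $m \ge 2$, and represent the elements of $\ZZ/(m)$ by $0, 1, \ldots, m-1$. Given a point $x = (x_1, \ldots, x_{m-1}) \in \RR^{m-1}$, put $x_0 = 0$ and $a_i = mx_i + i$ for $0 \le i \le m-1$.

\begin{defn}\label{d:kunz}
The \emph{Kunz polyhedron} $P_m$ consists of the points $x \in \RR^{m-1}$ with $x_1, \ldots, x_{m-1} \ge 1$ and
\begin{equation}\label{eq:subadd}
a_i + a_j \ge a_{i+j} \qquad \text{for all } i, j \in \ZZ/(m).
\end{equation}
A nonzero class $g$ is an \emph{atom} of $x$ if there are no nonzero classes $i, j$ with $i + j = g$ and $a_i + a_j = a_g$. We write $\operatorname e(x)$ for one plus the number of atoms.

For $1 \le f \le m-1$, let $P_{m,f}$ be the set of $x \in P_m$ such that
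\begin{equation}\label{eq:top}
x_i \le x_f \ \text{ for } i < f, \qquad x_i \le x_f - 1 \ \text{ for } i > f.
\end{equation}
The \emph{Wilf number} of $x \in P_{m,f}$ is
\[
W(x) = \operatorname e(x)\,(c - x_1 - \cdots - x_{m-1}) - c, \qquad \text{where } c = a_f - m + 1.
\]
\end{defn}

Let $S$ be a numerical semigroup of multiplicity $m$. Take $a_i$ to be the least element of $S$ in the class $i$, and let $a_f$ be the largest of these elements. This defines an integer point $x \in P_{m,f}$, whose entries are the \emph{Kunz coordinates} of $S$. The minimal generators of $S$ are $m$ and the $a_g$ with $g$ an atom. Exactly $x_i$ non-negative integers in the class $i$ lie outside $S$, and the largest integer outside $S$ is $a_f - m$. Hence
\begin{equation}\label{eq:wilfnumber}
W(x) = \operatorname e(S)\operatorname n(S) - \operatorname c(S).
\end{equation}

\begin{remark}\label{r:regions}
The theorem in \cite{bgow} also asserts that the regions searched by \cite[Algorithm~4.1]{bgow} are empty, which is more than having no integer points. Each search is for a positive point, interior to a prescribed face of the polyhedron~\eqref{eq:subadd}, at which $a_f$ is largest and Wilf's inequality fails. The inequalities are rounded using integrality, as in \cite[Example~4.2]{bgow}. Accordingly, we read ``positive'' as $x_i \ge 1$ and ``$a_f$ is largest'' as~\eqref{eq:top}. Each region is then contained in $\{x \in P_{m,f} : W(x) < 0\}$, and we will show that this set is empty for $m \le 18$.
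\end{remark}

\section{Staircases and their boundary weights}
\label{sec:staircase}

In this section, we reduce the inequality $W(x) \ge 0$ to a statement about a finite set of lattice points. The main result is Theorem~\ref{t:criterion}. We write $\ee_1, \ldots, \ee_d$ for the unit vectors of $\ZZ^d$, order $\ZZ^d$ coordinatewise, and put $\deg u = u_1 + \cdots + u_d$.

\begin{defn}\label{d:staircase}
An \emph{$m$-staircase} of dimension $d \ge 1$ is a set $\Delta \subset \ZZ_{\ge 0}^d$, together with a homomorphism $\ZZ^d \to \ZZ/(m)$ written $u \mapsto \bar u$, such that
\begin{enumerate}[(i)]
\item if $u \in \Delta$ and $0 \le v \le u$, then $v \in \Delta$;
\item $\ee_1, \ldots, \ee_d \in \Delta$; and
\item $u \mapsto \bar u$ is a bijection from $\Delta$ to $\ZZ/(m)$.
\end{enumerate}
We call $\bar u$ the \emph{class} of $u$.
\end{defn}

\begin{lemma}\label{l:staircase}
Let $x \in P_m$ have atoms $g_1, \ldots, g_d$. For $u \in \ZZ^d$ put $\bar u = \sum_j u_jg_j \in \ZZ/(m)$ and $w(u) = \sum_j u_ja_{g_j}$. There is an $m$-staircase $\Delta \subset \ZZ_{\ge 0}^d$ with $w(u) = a_{\bar u}$ for all $u \in \Delta$.
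\end{lemma}

\begin{proof}
By~\eqref{eq:subadd}, we have $w(u) \ge a_{\bar u}$ for all $u \in \ZZ_{\ge 0}^d$. Equality is attained in every class $g$. This is clear if $g$ is zero or an atom. Otherwise $a_g = a_i + a_j$ with $i + j = g$ and $a_i, a_j < a_g$, and we use induction.

List the points of $\ZZ_{\ge 0}^d$ by increasing $w$, breaking ties lexicographically, and let $\Delta$ consist of the first point of each class. Then (iii) holds, and $w(u) = a_{\bar u}$ on $\Delta$. If $0 \le v \le u$ and $v'$ precedes $v$ in its class, then $u - v + v'$ precedes $u$ in its class. This gives~(i). A point of $\Delta$ of degree at least $2$ is a sum of two nonzero points of $\Delta$, so its class is not an atom. The point of $\Delta$ in the class $g_j$ must therefore be $\ee_j$, which gives~(ii).
\end{proof}

We call this $\Delta$ the \emph{staircase of $x$}. Its dimension is $d = \operatorname e(x) - 1$.

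\begin{defn}\label{d:weights}
The \emph{boundary weight} of a point $u$ in an $m$-staircase $\Delta$ is
\[
\mu(u) = \sum_{j \,:\, u + \ee_j \notin \Delta} (u_j + 1).
\]
Thus $\mu(u) \le d + \deg u$, with equality exactly when $u$ is maximal in $\Delta$. We put
\[
k = \max_{u \in \Delta} \deg u \qquad \text{and} \qquad N = \sum_{u \in \Delta \text{ not maximal}} \mu(u).
\]
\end{defn}

\begin{lemma}\label{l:lines}
Every $m$-staircase $\Delta$ satisfies
\[
\sum_{u \in \Delta} \mu(u) = dm \qquad \text{and} \qquad \sum_{u \in \Delta} \mu(u)\,u = (d+1)\sum_{u \in \Delta} u.
\]
\end{lemma}

\begin{proof}
Fix $j$, and partition $\Delta$ into segments parallel to $\ee_j$. Their last points are the $u \in \Delta$ with $u + \ee_j \notin \Delta$. The segment $L$ ending at $u$ has $u_j + 1$ points, and
\[
\sum_{v \in L} (v + v_j\ee_j) = (u_j + 1)\,u.
\]
Both identities follow on summing over all segments and all $j$.
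\end{proof}

\begin{thm}\label{t:criterion}
Let $x \in P_{m,f}$. If the staircase of $x$ satisfies
\begin{equation}\label{eq:criterion}
(2N+1)(d+k) + \frac Nm > m(dk - d - k),
\end{equation}
then $W(x) \ge 0$.
\end{thm}

\begin{proof}
Sums over $u$ and $v$ range over the staircase $\Delta$ of $x$. We have $W(x) = dc - (d+1)\sum_i x_i$ and $m\sum_i x_i = \sum_u w(u) - \binom m2$. By Lemma~\ref{l:lines},
\begin{equation}\label{eq:identity}
\begin{aligned}
mW(x) &= dm\,a_f - (d+1)\sum_u w(u) - (d-1)\binom m2 \\
&= \sum_u \mu(u)\bigl(a_f - w(u)\bigr) - (d-1)\binom m2.
\end{aligned}
\end{equation}

Let $r(u) \in \{0, \ldots, m-1\}$ represent the class $f - \bar u$, and define the real number $\delta(u)$ by
\[
a_f - w(u) = m\delta(u) + r(u).
\]
If $\bar u = i$, then $\delta(u)$ is $x_f - x_i$ for $i \le f$ and $x_f - x_i - 1$ for $i > f$. So $\delta(u) \ge 0$ by~\eqref{eq:top}. If $u$ is not maximal, say $v = u + \ee_j \in \Delta$, then
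\[
m\delta(u) + r(u) = m\bigl(\delta(v) + x_{g_j}\bigr) + r(v) + g_j.
\]
The non-negative integer $r(v) + g_j$ is congruent to $r(u)$ modulo $m$, so it is at least $r(u)$. Hence $\delta(u) \ge x_{g_j} \ge 1$ in this case. Now~\eqref{eq:identity} gives
\[
W(x) \ge N + C, \qquad \text{where } mC = \sum_u \mu(u)r(u) - (d-1)\binom m2.
\]
The number $C$ is an integer, because Lemma~\ref{l:lines} shows that
\[
mC \equiv dmf - (d+1)\binom m2 - (d-1)\binom m2 \equiv 0 \pmod m.
\]
It therefore suffices to prove $N + C > -1$.

Put $K = d + k$. We have $\mu(u) \le K$ for all $u$, and $\mu(u) \le K - 1$ if $u$ is not maximal, so $\sum_u \mu(u)^2 \le Kdm - N$. Since $r$ is a bijection onto $\{0, \ldots, m-1\}$, exactly $r(u)$ points $v$ satisfy $r(v) < r(u)$. Consequently,
\begin{align*}
2K\sum_u \mu(u)r(u) &\ge 2\sum_{r(v) < r(u)} \mu(u)\mu(v) \\
&= (dm)^2 - \sum_u \mu(u)^2 \ \ge\ d^2m^2 - Kdm + N.
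\end{align*}
This means that $2KC \ge d^2m - Kd + N/m - K(d-1)(m-1)$. As $K(d-1) - d^2 = dk - d - k$, we obtain
\[
2K(N + C + 1) \ge (2N+1)K + \frac Nm - m(dk - d - k) > 0. \qedhere
\]
\end{proof}

\begin{example}\label{e:nine}
The staircase of $S = \langle 9, 10, 12, 13 \rangle$ consists of the points of degree at most $2$ in $\ZZ_{\ge 0}^3$ other than $(1,1,0)$, which is missing because $10 + 12 = 9 + 13$. Its five maximal points have boundary weight $5$, while $\mu(\ee_1) = \mu(\ee_2) = 1$ and $\mu(\ee_3) = \mu(0) = 0$. So $d = 3$, $k = 2$ and $N = 2$, and~\eqref{eq:criterion} reads $25 + 2/9 > 9$. The Wilf number is $4 \cdot 5 - 18 = 2$.
\end{example}

\begin{remark}\label{r:credit1}
For numerical semigroups, the staircase and the summation along segments are due to Zhai~\cite{zhai}, who credits the idea of the latter to R.~Liu. The boundary weight, Lemma~\ref{l:lines} and the identity~\eqref{eq:identity} appear in \cite[Section~2.2]{svoray}. The splitting into $\delta$ and $r$, and the positivity of $\delta$ at non-maximal points, appear in \cite[Section~2.1]{svoray}. What we add here is the count of pairs that leads to~\eqref{eq:criterion}, and the extension to real points.
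\end{remark}

\section{Lower bounds for the boundary weight}
\label{sec:bounds}

In this section, we fix an $m$-staircase $\Delta$ and estimate $N$. We begin with dimension two.

\begin{lemma}\label{l:plane}
If $d = 2$, then $N \ge k - 1$.
\end{lemma}

\begin{proof}
Let $(p_1,q_1), \ldots, (p_t,q_t)$ be the maximal points, with the $p_l$ increasing and the $q_l$ decreasing. For $l < t$, the point $y = (p_l + 1, q_{l+1} + 1)$ lies outside $\Delta$, whereas $y - \ee_1$ and $y - \ee_2$ lie in $\Delta$. Let $b \in \Delta$ have the same class as $y$. If $b_j > 0$, then $b - \ee_j$ and $y - \ee_j$ are distinct points of $\Delta$ in the same class. So $b = 0$, and $y - \ee_1$ is the point of $\Delta$ in the class of $-\ee_1$. This can happen for only one $l$, so $t \le 2$.

If $t = 1$, then $m \ge p_1 + q_1 + 1$. If $t = 2$, then $q_1 \ge 1$ and
\[
m = (p_1+1)(q_1+1) + (p_2-p_1)(q_2+1) \ge (2p_1 + q_1 + 1) + (p_2 - p_1 + q_2).
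\]
In both cases the degrees of the maximal points sum to at most $m - 1$, so their boundary weights sum to at most $m + 3$. By Lemma~\ref{l:lines}, $N \ge m - 3$. Finally $m \ge k + 2$, since $\Delta$ has a point in each degree from $0$ to $k$ and two points in degree $1$.
\end{proof}

In higher dimensions, we work one degree at a time. The \emph{shadow} of $Z \subset \ZZ_{\ge 0}^d$ is
\[
\partial Z = \{u \in \ZZ_{\ge 0}^d : u + \ee_j \in Z \text{ for some } j\}.
\]
Let $\Delta_i$ be the set of points of $\Delta$ of degree $i$. Then $\partial\Delta_i$ is the set of non-maximal points of degree $i - 1$, and we write $N_i$ for the sum of their boundary weights. Since $\mu(0) = 0$,
\[
N = N_2 + \cdots + N_k.
\]
The sum of $u_j + 1$ over all $u \in \partial\Delta_i$ and all $j$ is $(d + i - 1)|\partial\Delta_i|$. Each $v \in \Delta_i$ accounts for $\sum_j v_j = i$ of this total, through the pairs $(u,j)$ with $u + \ee_j = v$. The remaining pairs make up $N_i$, so
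\begin{equation}\label{eq:level}
N_i = (d + i - 1)\,|\partial\Delta_i| - i\,|\Delta_i|.
\end{equation}

\begin{lemma}\label{l:two}
Suppose $m \le 18$, $d \ge 3$ and $k \ge 2$. Then $N_2 \ge d - 1$, unless
\begin{enumerate}[(A)]
\item $d = 3$, $N_2 = 0$, $m \ge 13$, and $\Delta$ has exactly $10$ points of degree at most $2$; or
\item $d = 4$, $N_2 = 2$, and $\Delta$ has exactly $14$ points of degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s = |\partial\Delta_2|$, so that $1 \le s \le d$. Each point of $\Delta_2$ is a sum of two points of $\partial\Delta_2$, so $|\Delta_2| = \binom{s+1}2 - z$ with $z \ge 0$. By~\eqref{eq:level}, $N_2 = s(d-s) + 2z$.

Assume $N_2 \le d - 2$. Then $s = d$ and $2z \le d - 2$. The number of points of degree at most $2$ is $\binom{d+2}2 - z \ge (d^2 + 2d + 4)/2$, so $m \le 18$ forces $d \le 4$. If $z > 0$, then $d = 4$ and $z = 1$, which is~(B).

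If $z = 0$, then $\Delta$ contains every sum of two points of $Y = \{0, \ee_1, \ldots, \ee_d\}$. If two differences $u - v$ and $u' - v'$ of points of $Y$ have the same class, then so do the points $u + v'$ and $u' + v$ of $\Delta$, and hence $u - v = u' - v'$. There are $d^2 + d + 1$ distinct differences, so $m \ge d^2 + d + 1$. This gives~(A).
\end{proof}

For higher degrees we need to know that a set can outnumber its shadow only if the shadow is large. Write $\ex(Z) = |Z| - |\partial Z|$.

\begin{lemma}\label{l:shadow}
Let $Z \subset \ZZ_{\ge 0}^d$ consist of points of degree $i$, and let $t$ be an integer with $1 \le t \le \ex(Z)$. Then $|\partial Z| \ge ti - \binom t2$.
\end{lemma}

\begin{proof}
We use induction on $i + |Z|$. The claim is trivial if $i = 0$. Otherwise, choose $j$ such that $u_j > 0$ for some $u \in Z$, and put
\[
Z_0 = \{u \in Z : u_j = 0\}, \qquad Z_1 = \{u - \ee_j : u \in Z,\ u_j > 0\}.
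\]
Note that $Z_1 \subset \partial Z$. So if $\ex(Z_1) \ge t$, then induction gives
\[
|\partial Z| \ge |Z_1| \ge |\partial Z_1| + t \ge ti - \binom t2.
\]

If $\ex(Z_1) < t$, let $t_1 = \max(\ex(Z_1), 0)$ and $t_0 = t - t_1 \ge 1$. The sets $\partial Z_0$ and $\ee_j + \partial Z_1$ are disjoint subsets of $\partial Z$, so $\ex(Z_0) \ge \ex(Z) - \ex(Z_1) \ge t_0$. Applying induction to $Z_0$, and to $Z_1$ if $t_1 > 0$, we get
\[
|\partial Z| \ge t_0i - \binom{t_0}2 + t_1(i-1) - \binom{t_1}2 = ti - \binom t2 + t_1(t_0 - 1). \qedhere
\]
\end{proof}

\begin{lemma}\label{l:higher}
Suppose $m \le 18$, $d \ge 3$ and $3 \le i \le k$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $N_i \ge d + 1$;
\item $|\Delta_i| = 1$ and $N_i \ge d - 1$; or
\item $d = i = 3$, $|\Delta_3| = 4$ and $N_3 = 3$.
\end{enumerate}
In particular, $N_i \ge d - 1$.
\end{lemma}

\begin{proof}
Put $s = |\partial\Delta_i|$ and $t = \ex(\Delta_i)$, so that $N_i = (d-1)s - it$ by~\eqref{eq:level}. If $t \le 0$, then $N_i \ge (d-1)|\Delta_i|$, and (a) or (b) holds. For positive $t$ we use Lemma~\ref{l:shadow}.
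\begin{itemize}
\item
If $t = 1$, then $s \ge i \ge 3$ and $N_i \ge (d-2)s$. This gives (a) unless $d = s = 3$, in which case (c) holds.
\item
If $t = 2$, then $s \ge 2i - 1 \ge 5$ and $N_i \ge (d-2)s - 1 \ge 5d - 11 \ge d + 1$.
\item
If $t \ge 3$, then $s \ge 3i - 3 \ge 6$ and $|\Delta_i| \ge 9$. Adding the $d + 1$ points of degree at most $1$ gives $m \ge 19$, a contradiction. \qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{r:credit2}
The first paragraph of the proof of Lemma~\ref{l:plane} is the classical argument that planar staircases are L-shaped; see \cite[Section~2]{hrw} or \cite[Lemma~2.5]{svoray}. The count of differences in Lemma~\ref{l:two} is the standard bound for Sidon sets. Lemma~\ref{l:shadow} is a weak form of Macaulay's theorem on the growth of Hilbert functions~\cite{macaulay}, which Eliahou~\cite{eliahou-mac} brought into the study of Wilf's conjecture.
\end{remark}

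\section{Verifying the criterion in multiplicity at most 18}
\label{sec:verify}

In this section, we add up the bounds of Section~\ref{sec:bounds} and substitute them into Theorem~\ref{t:criterion}.

\begin{prop}\label{p:verify}
Every $m$-staircase with $m \le 18$ satisfies~\eqref{eq:criterion}.
\end{prop}

\begin{proof}
Put $K = d + k$ and $Q = (d-1)(k-1)$. The right side of~\eqref{eq:criterion} is $m(Q-1)$, which is negative if $Q = 0$. So assume $d, k \ge 2$. We show that $N > 0$ and that
\[
D = (2N+1)K - m(Q-1)
\]
is non-negative.

First suppose $N \ge Q$. Then $N > 0$ and
\[
D \ge (2Q+1)K - 18(Q-1) = K + 18 - 2Q(9-K).
\]
This is positive for $K \ge 9$. For $K = 4, 5, 6, 7, 8$ we have $Q \le 1, 2, 4, 6, 9$, and hence $D \ge 12, 7, 0, 1, 8$, respectively.

Now suppose $N < Q$. Then $d \ge 3$ by Lemma~\ref{l:plane}. Each of $N_3, \ldots, N_k$ is at least $d - 1$ by Lemma~\ref{l:higher}, so $N_2 < d - 1$, and we are in case (A) or (B) of Lemma~\ref{l:two}. In both cases $N_2 \ge d - 3$, so a single $N_i \ge d + 1$ would give $N \ge Q$. Every degree $i$ with $3 \le i \le k$ therefore falls under (b) or (c) of Lemma~\ref{l:higher}. This leaves the three possibilities below, in which $m$ and the bound for $N$ are found by summing over the degrees.
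\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
\text{case} & d & m & \text{range} & N \text{ is at least} & D \text{ is at least} \\
\hline
\text{(A)},\ |\Delta_3| = 1 & 3 & k + 8 & k \ge 5 & 2k - 4 & 2k(k-4) + 3 \\
\text{(A)},\ |\Delta_3| = 4 & 3 & k + 11 & k \ge 3 & 2k - 3 & 2(k-3)^2 \\
\text{(B)} & 4 & k + 12 & k \ge 2 & 3k - 4 & 3(k-2)(k-3) + 2
\end{array}
\]
Here the condition $m \ge 13$ in (A) ensures that $\Delta_3$ is nonempty, and that $k \ge 5$ in the first row. In every row, $N > 0$ and $D \ge 0$.
\end{proof}

\begin{thm}\label{t:main}
If $2 \le m \le 18$, then $W(x) \ge 0$ for every $f$ and every real point $x \in P_{m,f}$. Consequently, the regions of Remark~\ref{r:regions} are empty, and $\operatorname c(S) \le \operatorname e(S)\operatorname n(S)$ for all numerical semigroups $S$ of multiplicity at most $18$.
\end{thm}

\begin{proof}
The staircase of $x$ satisfies~\eqref{eq:criterion} by Proposition~\ref{p:verify}, so $W(x) \ge 0$ by Theorem~\ref{t:criterion}. The claim about semigroups follows from~\eqref{eq:wilfnumber} if $\operatorname m(S) \ge 2$. If $\operatorname m(S) = 1$, then $\operatorname c(S) = 0$ and there is nothing to prove.
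\end{proof}

\begin{remark}\label{r:nineteen}
The argument as it stands stops at $18$. Take all points of degree at most $3$ in $\ZZ_{\ge 0}^3$ and delete one of degree $3$. The remaining $19$ points satisfy conditions (i) and (ii) of Definition~\ref{d:staircase}, but they have $N = 3$ and violate~\eqref{eq:criterion}. To reach larger multiplicities with this criterion, one would have to make more use of condition~(iii).
\end{remark}

\end{document}
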